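\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{Subspace arrangements and Garnir polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Garnir polynomials of $G(\ell,1,n)$ attached to an arbitrary pair of partitions generate the ideal of a subspace arrangement, and we give a vector space basis and the Hilbert series of this ideal, in every characteristic not dividing $\ell$. Griffeth proved the first assertion over $\CC$ for the shapes arising from the socle of the polynomial representation of the Cherednik algebra, and the case $\ell=2$ is a conjecture of Debus, Moustrou, Riener and Verdure. We go on to show that for a classical Weyl group, every isotypic component of the polynomial ring generates a radical ideal. Finally, we settle Griffeth's two conjectures on the polynomial representation: the first is true, the EZ conjecture is false, and there may be uncountably many submodules.
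\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview} Consider the points of $\CC^n$ having either $k$ coordinates with equal $\ell$th powers or $m+1$ coordinates equal to zero. Griffeth \cite[Theorems 1.1 and 1.2]{Gri} proved that the ideal of this arrangement is generated by Garnir polynomials, and found a vector space basis for it, by realizing it as an irreducible module for a rational Cherednik algebra. Garnir polynomials are defined for every pair of partitions, but the ideals they generate are in general not stable under Dunkl operators. In this paper we obtain generators and a basis for all pairs of partitions by a different method. We then return to the Cherednik algebra and decide the two conjectures with which \cite{Gri} ends.

\subsection{Subspace arrangements and their ideals} Fix positive integers $\ell$ and $n$ and an algebraically closed field $K$ in which $\ell\neq0$. Put $[n]=\{1,\dots,n\}$ and $u_i=x_i^\ell$, and write $K[u]\subseteq K[x]$ for the polynomial rings in the $u_i$ and in the $x_i$. For $C\subseteq[n]$ let
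$$x_C=\prod_{i\in C}x_i,\qquad u_C=\prod_{i\in C}u_i,\qquad \Delta_C=\prod_{i,j\in C,\ i<j}(u_i-u_j).$$
Let $\lambda=(\lambda^0,\lambda^1)$ be a bipartition of $n$. A \emph{tableau} $T$ of shape $\lambda$ is a bijective filling of the two diagrams by $[n]$. We call the columns of $\lambda^1$ \emph{marked}, and write $M(T)$ for the set of their entries. Let $\Delta_T$ be the product of the $\Delta_C$ over all columns $C$ of $T$. The \emph{Garnir polynomial} of $T$ is
$$f_T=x_{M(T)}\Delta_T,$$
and $I_\lambda\subseteq K[x]$ is the ideal generated by the Garnir polynomials of shape $\lambda$.

Let $\lambda^+$ be the partition with parts $\lambda^0_t+\lambda^1_t$, and for $t\geq0$ set
$$a_t(\lambda)=\lambda^+_1+\cdots+\lambda^+_t,\qquad b_t(\lambda)=a_t(\lambda)+\lambda^0_{t+1}.$$
With $A$ running over the finite subsets of $K$, we define two arrangements:
\begin{align*}
X_\lambda&=\{x\in K^n\ |\ \exists A \text{ with } \#\{i\ |\ x_i^\ell\in A\}>a_{|A|}(\lambda)\},\\
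Y_\lambda&=\{x\in K^n\ |\ \exists A \text{ with } \#\{i\ |\ x_i^\ell\in A\cup\{0\}\}>b_{|A|}(\lambda)\}.
\end{align*}

\begin{theorem}\label{generation}
For every bipartition $\lambda$, the ideal of $X_\lambda\cup Y_\lambda$ is $I_\lambda$. In particular $I_\lambda$ is radical. It is generated by the $f_T$ with $T$ standard, and minimally so if $\ell>1$.
\end{theorem}

Suppose $\lambda^+=((k-1)^q,r)$ with $r<k-1$, and $\lambda^0$ consists of its first $m$ columns. Then $a_t=\min(n,t(k-1))$ and $b_t=\min(n,t(k-1)+m)$. By the pigeonhole principle $X_\lambda\cup Y_\lambda$ is the arrangement we began with, and we recover \cite[Theorem 1.1]{Gri}, which in turn contains results of Li--Li \cite{LiLi} and Sidman \cite{Sid}. For $\ell=2$ the radicality of $I_\lambda$ was conjectured by Debus, Moustrou, Riener and Verdure \cite[Conjecture 8.1]{DMRV}. For $\ell=1$ and $\lambda^1=\emptyset$ it is a theorem of Haiman and Woo, with a published proof by Murai, Ohsugi and Yanagawa \cite{MOY}; we will use their result. A related family of ideals with $\ell=1$ is treated in \cite{ReYa}. Haiman and Woo also found a universal Gr\"obner basis, whose natural analog for $\ell=2$ (compare \cite[Section 8]{DMRV}) turns out not to be one; see \ref{groebner}.

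Nothing is lost by using only two partitions. The Specht polynomials of a general $\ell$-partition have the form $\prod_Cx_C^{e(C)}\Delta_C$, where $0\leq e(C)<\ell$ records the component containing the column $C$. Lowering the positive exponents to $1$ does not change their zero set. So Theorem \ref{generation} computes the radical of the ideal they generate, and comparing degrees shows that this ideal is radical precisely when no $e(C)$ exceeds $1$.

Our second theorem needs some combinatorics. Write $b_t=b_t(\lambda)$. To each partition $\kappa\unlhd\lambda^+$ (dominance order) we attach a bipartition $\nu$ with $\nu^+=\kappa$:
\begin{equation}\label{nu}
\nu^0_t=\min(\kappa_t,\beta_t),\quad \nu^1_t=\kappa_t-\nu^0_t,\quad\text{where}\quad \beta_t=\min_{J\not\ni t}\Big(b_{|J|}-\sum_{j\in J}\kappa_j\Big)
\end{equation}
and $J$ runs over finite sets of positive integers. The \emph{pyramid} of $\nu$ is obtained by placing the mirror image of $\nu^1$ immediately to the left of $\nu^0$, with top rows aligned. Let $\RR(\nu)$ be the set of bijective fillings of the pyramid by $[n]$ whose rows increase from left to right. We regard these as tableaux of shape $\nu$. Write $R(t,c)$ for the entry in row $t$ and column $c$, or $0$ if there is no such box. An \emph{inversion} of $R$ is a pair $(j,t)$ such that the entry $j$ lies strictly below row $t$, in column $c$ say, and
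$$R(t,c-1)<j<R(t,c).$$
Let $\inv(R)$ be the number of inversions and $u^R=\prod_{(j,t)}u_j$ the product over them. For example, if $\nu=((2,1),(1))$ then
$$R=\begin{matrix}1&3&4\\&2&\end{matrix}\qquad\text{has}\qquad M(R)=\{1\},\quad\Delta_R=u_2-u_3,\quad u^R=u_2.$$
Finally, given a row $t$ of $\kappa$, let $t^*$ be the last row of the same length and put $i_t=t^*-t+1$. Let $\gamma_{t,R}$ be the elementary symmetric polynomial of degree $i_t$ in the $u_j$ with $j$ in the leftmost column of $R$ of height $t^*$.

The ideal $I_\lambda$ is the direct sum of its intersections with the spaces $x^\epsilon K[u]$, for $\epsilon\in\{0,\dots,\ell-1\}^n$. By symmetry it is enough to describe these when the support $\{i\ |\ \epsilon_i>0\}$ is an initial segment $[r]$, $0\leq r\leq n$.

\begin{theorem}\label{basis}
If $\epsilon$ has support $[r]$, then $I_\lambda\cap x^\epsilon K[u]$ has a basis consisting of the polynomials
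\begin{equation}\label{basis elements}
x^\epsilon\,u_{M(R)\setminus[r]}\,u^R\,\Delta_R\prod_t\gamma_{t,R}^{e_t}\qquad(\kappa\unlhd\lambda^+,\ R\in\RR(\nu),\ e_t\geq0).
\end{equation}
Hence, with $n(\kappa)=\sum(t-1)\kappa_t$, the Hilbert series of $I_\lambda$ is
$$\sum_{r=0}^n\binom nr(q+\cdots+q^{\ell-1})^r\sum_{\kappa\unlhd\lambda^+}\ \sum_{R\in\RR(\nu)}\frac{q^{\ell(n(\kappa)+\inv(R)+|M(R)\setminus[r]|)}}{\prod_t(1-q^{\ell i_t})}.$$
\end{theorem}

The method also reaches type $D$, whose Specht ideals are studied in \cite{DeGo}. The outcome can be stated without tableaux.

\begin{theorem}\label{weyl}
Let $W$ be $S_n$ or the Weyl group of type $B_n$ or $D_n$, acting on $\CC^n$. For every irreducible representation $E$ of $W$, the ideal generated by the $E$-isotypic component of $\CC[x_1,\dots,x_n]$ is radical.
\end{theorem}

This does not extend to all Weyl groups: in type $G_2$ one of these ideals is $(z^2,\overline z^2)$.

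\subsection{Cherednik algebras} Now let $\ell\geq2$, and regard $\CC[x]$ as a module for the rational Cherednik algebra $H_c$ of $G(\ell,1,n)$, with parameter $c=(c_0,d_0,\dots,d_{\ell-1})$. When $c_0=j/k$, for coprime positive integers with $2\leq k\leq n$, Griffeth constructs submodules $E_s$, $Z_{p,m}$ and $Z'_{p,m}$, which we recall in Section \ref{cherednik}. He conjectures that $Z'_{p,m}=Z_{p,m}\cap E_1$, and that the $E_s$ and $Z_{p,m}$ generate the lattice of all submodules (the \emph{EZ conjecture}). He also asks when this lattice is finite \cite[4.8--4.10]{Gri}.

\begin{theorem}\label{conjectures}
Let $c_0=j/k$ be as above.
\begin{enumerate}
\item[(a)] We have $Z'_{p,m}=Z_{p,m}\cap E_1$ whenever these submodules are defined.
\item[(b)] If $k<n$ and $d_0-d_{\ell-1}=1$, then the EZ conjecture is false.
\item[(c)] If $\ell\geq3$, $n=4$, $c_0=1/2$, $d_0-d_{\ell-1}=1+\ell/2$ and $d_0-d_{\ell-2}=2$, then $\CC[x]$ has uncountably many submodules.
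\end{enumerate}
\end{theorem}

Part (b) covers every value of $c_0$ left open in \cite{Gri}. Part (c) shows that no countable list of generators can repair the conjecture for all $\ell$.

\subsection{Structure of the paper} In Section \ref{garnir} we filter $K[u]$ by the Specht ideals of the symmetric group and show that vanishing on $Y_\lambda$ imposes a divisibility condition on each layer. Section \ref{pyramids} contains the main step: every pyramid gives a triangular basis of its layer, in terms of which the condition can be solved. In Section \ref{radical} we deduce Theorems \ref{generation}, \ref{basis} and \ref{weyl}. Section \ref{cherednik}, which is independent of the others, proves Theorem \ref{conjectures}.

\section{Garnir ideals} \label{garnir}

\subsection{Zero sets}\label{zero sets} For a sequence $b=(b_t)_{t\geq0}$ of non-negative integers, define $Y_b$ as we defined $Y_\lambda$, with $b_t$ in place of $b_t(\lambda)$. If $f_T(x)\neq0$, then the $x_i^\ell$ are distinct within each column of $T$ and non-zero in the marked columns. Counting column by column shows that $I_\nu$ vanishes on $X_\nu$, and on $Y_b$ whenever $b_t(\nu)\leq b_t$ for all $t$.

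All these sets are stable under multiplication of coordinates by $\ell$th roots of $1$. So their ideals are compatible with the decomposition $K[x]=\bigoplus x^\epsilon K[u]$.

\subsection{Inclusions} Write $\nu\unlhd\lambda$ if $a_t(\nu)\leq a_t(\lambda)$ and $b_t(\nu)\leq b_t(\lambda)$ for all $t$. The next lemma is proved in \cite{DMRV} for $\ell=2$ in characteristic zero.

\begin{lemma}\label{inclusion}
If $\nu\unlhd\lambda$ then $I_\nu\subseteq I_\lambda$.
\end{lemma}
\begin{proof}
For disjoint sets $C,D$ and $|D|\leq e\leq|C|$ we have
\begin{equation}\label{laplace}
\Delta_C\Delta_D=\sum_{A\subseteq C,\ |A|=|C|-e}\pm u_A^{e-|D|}\,\Delta_{C\setminus A}\Delta_{D\cup A}.
\end{equation}
Indeed, put $P(z)=\prod_{i\in D}(z-u_i)$. Up to sign, $\Delta_C$ is the determinant of the values at the $u_i$, $i\in C$, of the monic polynomials
$$1,z,\dots,z^{e-1},\ z^{e-|D|}P,\dots,z^{|C|-1-|D|}P.$$
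Expanding along the first $e$ of them and multiplying by $\Delta_D$ gives \eqref{laplace}.

We may assume that $\lambda$ covers $\nu$. The covering relations are listed in \cite[Theorem 4.3]{DMRV}, and in terms of columns they imply the following. A tableau $T$ of shape $\nu$ has columns $C$ and $D$, with $D$ possibly empty and $|D|<|C|$, such that the shape $\lambda$ results from moving entries from $C$ to $D$ until $e$ remain in $C$, where either
\begin{enumerate}
\item[(i)] both columns or neither are marked, and $e=|C|-1$, or
\item[(ii)] only $C$ is marked, and $e=|D|$, or
\item[(iii)] only $D$ is marked, and $e=|D|+1$.
\end{enumerate}
Substitute \eqref{laplace} into $f_T$. Each term is a multiple of a Garnir polynomial of shape $\lambda$. Only in case (iii) do the entries of $A$ become newly marked, and there $u_A$ supplies the factor $x_A$.
\end{proof}

\subsection{The Specht filtration} Fix a total order $\leq$ on the partitions of $n$ refining dominance. Let $J_{\leq\kappa}$ and $J_{<\kappa}$ be the ideals of $K[u]$ generated by the $\Delta_T$ with $T$ of shape $(\kappa',\emptyset)$, for $\kappa'\leq\kappa$ and $\kappa'<\kappa$ respectively. The theorem of Haiman and Woo \cite[Theorem 1.1]{MOY} says that the $\Delta_T$ with shape in a lower set for dominance generate a radical ideal. Call the partition formed by the multiplicities of the coordinates of a point $u$ its \emph{type}. A point of type $\kappa$ is not a zero of all the $\Delta_T$ of shape $\kappa$, but it is a zero of those of shape $\kappa'$ unless $\kappa\unlhd\kappa'$. Thus $J_{\leq\kappa}$ and $J_{<\kappa}$ are the ideals of the points of type $>\kappa$ and $\geq\kappa$.

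Suppose $\kappa$ has $h$ parts, and let $K[s]=K[s_1,\dots,s_h]$. Let $\RR$ be the set of ordered set partitions $R=(R_1,\dots,R_h)$ of $[n]$ with $|R_t|=\kappa_t$. For $g\in K[u,s]$, let $g(R)\in K[s]$ be the result of setting $u_i=s_t$ for all $t$ and $i\in R_t$, and put $\overline g=(g(R))_R\in K[s]^\RR$. By the above,
\begin{equation}\label{kernel}
J_{<\kappa}=\{g\in J_{\leq\kappa}\ |\ \overline g=0\}.
\end{equation}
We will often use the following fact about a tableau $T$ of shape $\nu$ with $\nu^+=\kappa$:
\begin{equation}\label{transversal}
\parbox{0.8\textwidth}{$\Delta_T(R)\neq0$ if and only if every column $C$ of $T$ consists of one element from each of $R_1,\dots,R_{|C|}$.}
\end{equation}
Indeed, if $\Delta_T(R)\neq0$ then $R_1$ meets each of the $\kappa_1$ columns at most once, hence exactly once; delete $R_1$ and repeat.

\subsection{Orders of vanishing} Given $\nu$ with $\nu^+=\kappa$ and $0\leq r\leq n$, put
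$$m_R=\prod_ts_t^{\max(0,\ |R_t\setminus[r]|-\nu^0_t)}\qquad\text{for }R\in\RR.$$

\begin{lemma}\label{orders}
Let $b$ be a sequence with $\kappa_1+\cdots+\kappa_t\leq b_t$ for all $t\geq0$.
\begin{enumerate}
\item[(a)] Formula \eqref{nu} defines a bipartition $\nu$, and $b_t(\nu)\leq b_t$ for all $t$.
\item[(b)] If $\epsilon$ has support $[r]$, $g\in K[u]$, and $x^\epsilon g$ vanishes on $Y_b$, then $m_R$ divides $g(R)$ for all $R\in\RR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The hypothesis gives $\beta_t\geq0$. Exchanging $t$ and $t+1$ is a bijection from the sets $J\not\ni t$ to the sets $J\not\ni t+1$, which increases $\sum_{j\in J}\kappa_j$ by $0$ or by $\kappa_t-\kappa_{t+1}$. So $0\leq\beta_t-\beta_{t+1}\leq\kappa_t-\kappa_{t+1}$. The same inequalities follow for $\nu^0_t-\nu^0_{t+1}$, so $\nu^0$ and $\nu^1$ are partitions. Taking $J=[t]$ in the definition of $\beta_{t+1}$ gives $b_t(\nu)\leq b_t$.

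(b) Fix $t$ with $|R_t\setminus[r]|>\nu^0_t$. Then $\nu^0_t<\kappa_t$, so $\nu^0_t=b_{|J|}-\sum_{j\in J}\kappa_j$ for some $J\not\ni t$. Let $g'$ be obtained from $g$ by setting $u_i=s_j$ for all $j\neq t$ and $i\in R_j$. Let $B\subseteq R_t\setminus[r]$ have $\nu^0_t+1$ elements. Set $u_i=0$ for $i\in B$, give arbitrary non-zero values to the other variables of $g'$, and take $\ell$th roots. The resulting point $x$ lies in $Y_b$ and has $x^\epsilon\neq0$, so $g'$ vanishes there. Hence every monomial of $g'$ involves some $u_i$ with $i\in B$. As $B$ was arbitrary, every monomial involves at least $|R_t\setminus[r]|-\nu^0_t$ of the $u_i$ with $i\in R_t$. Now set these equal to $s_t$.
\end{proof}

\section{Pyramids} \label{pyramids}

\subsection{} Fix any bipartition $\nu$ with $\nu^+=\kappa$. Writing $R_t$ in increasing order in row $t$ of the pyramid identifies $\RR$ with $\RR(\nu)$. Let $N\subseteq K[s]^\RR$ be the image under $g\mapsto\overline g$ of the ideal of $K[u,s]$ generated by the $\Delta_T$ of shape $\nu$. It depends only on $\kappa$, and it contains the image of $J_{\leq\kappa}$.

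The arguments below are elementary, but they are modeled on the geometry of Springer fibers. Inversions are a version of Tymoczko's dimension pairs \cite{Tym}, and the polynomials $g_R$ below are deformations of Garsia--Procesi monomials \cite{GaPr}. Pyramids encode the gradings used in \cite{AcHe} and \cite{Mau} to study the enhanced nilpotent cone.

\subsection{Triangularity} For $R\in\RR(\nu)$ define
$$\phi_R=\Delta_R\prod_{(j,t)}(u_j-s_t),$$
the product running over the inversions of $R$. Order $\RR(\nu)$ first by the value of $w(R)=\sum_{t,c}c\,R(t,c)$, and then lexicographically by the word obtained by reading the rows from left to right, starting at the top.

\begin{lemma}\label{triangular}
We have $\phi_R(R')=0$ for $R'<R$, and $\phi_R(R)$ is a product of factors $s_t-s_{t'}$ with $t\neq t'$.
\end{lemma}
\begin{proof}
The second assertion is clear. Suppose $\phi_R(R')\neq0$ and $R'\neq R$. By \eqref{transversal}, $R'$ is obtained from $R$ by permuting the entries within each column and then sorting each row. The first step preserves $w$, and the second strictly increases it unless the rows are already sorted. So we may assume that $R$ and $R'$ have the same columns as sets. Let $(t,c)$ be the first box, in reading order, at which they differ. Then $j=R'(t,c)$ lies in column $c$ of $R$ below row $t$, and $j>R'(t,c-1)=R(t,c-1)$. As $u_j-s_t$ vanishes at $R'$, the pair $(j,t)$ is not an inversion of $R$. Therefore $j>R(t,c)$, and $R'>R$.
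\end{proof}

\subsection{Counting inversions} Consider rows $t<t'$, of lengths $p\geq p'$. Row $t'$ begins $o$ columns to the right of row $t$, where $0\leq o\leq p-p'$. If $j$ is the $(i+1)$st entry of row $t'$, then
\begin{equation}\label{inversion}
(j,t)\text{ is an inversion}\iff\text{exactly $i+o$ entries of row $t$ are less than $j$.}
\end{equation}

\begin{lemma}\label{count}
The sum $\sum_{R\in\RR(\nu)}\inv(R)$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
Each interleaving of rows $t$ and $t'$ occurs for $|\RR|/\binom{p+p'}{p}$ elements of $\RR$. By \eqref{inversion}, the number of inversions between these rows, summed over all interleavings, is
$$\sum_{i+i'=p'-1}\binom{2i+o}{i}\binom{2i'+p-p'+1-o}{i'}.$$
If $C(z)$ is the generating function of the Catalan numbers, then $\sum_i\binom{2i+o}{i}z^i=C(z)^o/\sqrt{1-4z}$ \cite[Section 5.4]{GKP}. So the displayed sum is the coefficient of $z^{p'-1}$ in $C(z)^{p-p'+1}/(1-4z)$, which does not involve $o$.
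\end{proof}

\subsection{Duality}

\begin{theorem}\label{pyramid basis}
The elements $\overline{\phi_R}$, for $R\in\RR(\nu)$, are a $K[s]$-basis of $N$.
\end{theorem}
\begin{proof}
Let $\delta=\prod_{t<t'}(s_t-s_{t'})^{\kappa_{t'}}$, which has degree $n(\kappa)$. For $\phi\in N$ and $g\in K[u,s]$ put
$$\langle\phi,g\rangle=\delta^{-2}\sum_{R\in\RR}\phi(R)g(R).$$
This lies in $K[s]$. To see it we may take $\phi=\overline{\Delta_T}$. By \eqref{transversal}, the $R$ with $\Delta_T(R)\neq0$ form one free orbit of the column group of $T$, and for these $\Delta_T(R)=\pm\delta$. So $\langle\phi,g\rangle$ is the value at one such $R$ of $\sum_\sigma\sigma(g/\Delta_T)$, summed over the column group, and this sum is a polynomial.

Next we construct test functions. Given $R\in\RR$ and $i\in[n]$, let $\rho_t(i)$ be the number of elements of $R_t$ that are at least $i$. Say that $t$ \emph{precedes $t'$ at time $i$} if $(\rho_t(i),t)>(\rho_{t'}(i),t')$ lexicographically. Let $g_R$ be the product of the $u_i-s_t$ over all pairs $(i,t)$ such that $t$ precedes the row containing $i$ at time $i$. Then $g_R(R)\neq0$. If $i$ is the least integer lying in different rows of $R$ and $R'$, then precedence at time $i$ is the same for both, and $g_R(R')=0$ if the row of $i$ in $R'$ precedes its row in $R$. Thus the matrix $(g_R(R'))$ is triangular for a lexicographic order on $\RR$.

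To find the degree of $g_R$, fix $t<t'$ and follow $\rho=\rho_t-\rho_{t'}$ as $i$ increases. It starts at $\kappa_t-\kappa_{t'}\geq0$ and ends at $0$, stepping down at elements of $R_t$ and up at elements of $R_{t'}$. These two rows contribute one factor for each up step from a value $\rho>0$, and one for each down step from a value $\rho\leq0$. There are as many down steps from values $\leq0$ as up steps from values $<0$. So the contribution is $\kappa_{t'}$ minus the number of up steps from $0$. By \eqref{inversion}, the up steps from $0$ are the inversions for the offset $o=\kappa_t-\kappa_{t'}$. Hence $n(\kappa)-\deg g_R$ is the number of inversions of $R$ in the pyramid of $(\emptyset,\kappa)$. Since $\deg\phi_R=n(\kappa)+\inv(R)$, Lemma \ref{count} gives
$$\sum_R(\deg\phi_R+\deg g_R)=2\,|\RR|\,n(\kappa).$$

By the two triangularity statements,
$$\det\big(\langle\overline{\phi_R},g_{R'}\rangle\big)=\delta^{-2|\RR|}\prod_R\phi_R(R)g_R(R).$$
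This is a non-zero polynomial of degree $0$, so the matrix on the left is invertible over $K[s]$. By Lemma \ref{triangular}, each $\phi\in N$ is uniquely of the form $\sum c_R\overline{\phi_R}$ with $c_R\in K(s)$. Pairing with the $g_{R'}$ shows that all $c_R$ lie in $K[s]$.
\end{proof}

\subsection{Solving the divisibility condition}

\begin{corollary}\label{layer}
Let $0\leq r\leq n$, and let $G_{\nu,r}$ be the set of $g\in J_{\leq\kappa}$ such that $m_R$ divides $g(R)$ for all $R$. Then $G_{\nu,r}/J_{<\kappa}$ has a $K$-basis consisting of the polynomials
$$u_{M(R)\setminus[r]}\,u^R\,\Delta_R\prod_t\gamma_{t,R}^{e_t}\qquad(R\in\RR(\nu),\ e_t\geq0).$$
If $\epsilon$ has support $[r]$, their products with $x^\epsilon$ lie in $I_\nu$.
\end{corollary}
\begin{proof}
The last assertion holds because $x_{M(R)}$ divides $x^\epsilon u_{M(R)\setminus[r]}$.

Let $N'$ be the $K[u,s]$-module of all $\phi\in N$ such that $m_R$ divides $\phi(R)$ for all $R$. If $\Delta_R(R')\neq0$, then by \eqref{transversal} exactly $\nu_t^0$ elements of $R'_t$ lie outside $M(R)$. So the image of $u_{M(R)\setminus[r]}\Delta_R$ is in $N'$, and hence so is that of $\psi_R=u_{M(R)\setminus[r]}\phi_R$. The unmarked entries in row $t$ of $R$ are its $\nu^0_t$ largest entries, and therefore
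$$\psi_R(R)=m_R\,\phi_R(R).$$

Let $0\neq\phi\in N'$, and let $R$ be least with $\phi(R)\neq0$. By Theorem \ref{pyramid basis} and Lemma \ref{triangular}, $\phi(R)=c\,\phi_R(R)$ with $c\in K[s]$. As $\phi_R(R)$ is coprime to the monomial $m_R$, the latter divides $c$. Then $\phi-(c/m_R)\overline{\psi_R}$ lies in $N'$ and vanishes at all $R'\leq R$. By induction the $\overline{\psi_R}$ are a $K[s]$-basis of $N'$.

Put $\theta_R=u_{M(R)\setminus[r]}u^R\Delta_R$. Then $\overline{\theta_R}-\overline{\psi_R}\in(s_1,\dots,s_h)N'$, so by the graded Nakayama lemma the $\overline{\theta_R}$ are also a basis of $N'$. The group $\Sigma\subseteq S_h$ of permutations preserving $\kappa$ acts on $\RR$ and on $K[s]$, hence on $K[s]^\RR$, and it fixes $\overline g$ for all $g\in K[u]$. So for $g\in G_{\nu,r}$, the coefficients of $\overline g$ in the basis $\overline{\theta_R}$ lie in $K[s]^\Sigma$.

Let $\gamma_t$ be the elementary symmetric polynomial of degree $i_t$ in $s_1,\dots,s_{t^*}$. The $\gamma_t$ are related by a unitriangular substitution to the elementary symmetric polynomials in the $\Sigma$-orbits of variables, so they freely generate $K[s]^\Sigma$. By \eqref{transversal}, $\gamma_t\overline{\Delta_R}=\overline{\gamma_{t,R}\Delta_R}$. The corollary now follows from \eqref{kernel}.
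\end{proof}

\section{Radical ideals} \label{radical}

\subsection{Proof of Theorems \ref{generation} and \ref{basis}} Let $I$ be the ideal of $X_\lambda\cup Y_\lambda$, so that $I_\lambda\subseteq I$ by \ref{zero sets}. Fix $\epsilon$ with support $[r]$, and filter $G=\{g\in K[u]\ |\ x^\epsilon g\in I\}$ by its intersections with the $J_{\leq\kappa}$. The filtration is exhaustive because $J_{\leq(n)}=K[u]$.

If $\kappa$ is not dominated by $\lambda^+$, every $x$ for which $u$ has type $\kappa$ lies in $X_\lambda$. Then $\overline g=0$ for all $g\in G$, and by \eqref{kernel} the layer at $\kappa$ is zero.

If $\kappa\unlhd\lambda^+$, Lemma \ref{orders} applies with $b_t=b_t(\lambda)$. It gives $\nu\unlhd\lambda$ and $G\cap J_{\leq\kappa}\subseteq G_{\nu,r}$. By Lemma \ref{inclusion}, $I_\nu\subseteq I_\lambda$. So the polynomials of Corollary \ref{layer} lie in $G$ and form a basis of the layer at $\kappa$.

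Thus the polynomials \eqref{basis elements} are a basis of $I\cap x^\epsilon K[u]$, and they lie in $I_\lambda$. By symmetry $I=I_\lambda$, and summing over $\epsilon$ gives the Hilbert series. By the standard basis theorem for Specht modules, the $f_T$ with $T$ standard and given $M(T)$ are a basis of the span of all $f_T$ with that $M(T)$. If $\ell>1$, distinct sets $M(T)$ correspond to distinct $\epsilon$. As the $f_T$ all have the same degree, minimality follows. \qed

\subsection{Sums of two Garnir ideals} A sum of Garnir ideals need not be radical, as $(x_1^2-x_2^2,\,x_1x_2)$ shows. The sums needed in type $D$ are better behaved.

\begin{lemma}\label{Y sum}
For any sequences $b,b'$ we have $I(Y_b\cap Y_{b'})=I(Y_b)+I(Y_{b'})$.
\end{lemma}
\begin{proof}
Order the bipartitions $((z),\kappa)$, with $0\leq z\leq n$ and $\kappa$ a partition of $n-z$, first by $z$ and then by a total order on $\kappa$ refining dominance. The partial sums of the ideals $I_{((z),\kappa)}$ filter $K[x]$. Let $f$ vanish on $Y_b\cap Y_{b'}$ and lie in the step indexed by $((z),\kappa)$. It suffices to move $f$ into the previous step by subtracting an element of $I(Y_b)+I(Y_{b'})$.

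If $z+\kappa_1+\cdots+\kappa_t\leq b_t$ for all $t\geq0$, then $I_{((z),\kappa)}\subseteq I(Y_b)$ by \ref{zero sets} and we are done. The same goes for $b'$. Otherwise $f$ vanishes at all points with $z$ zero coordinates for which the remaining $u_i$ have type $\kappa$. The previous step contains all monomials involving more than $n-z$ variables. Modulo these, $f=\sum_{|M|=n-z}x_Mf_M$, where $f_M\in K[x_i:i\in M]$ lies in the ideal generated by $J_{\leq\kappa}$, formed in these variables. Restricting to the coordinate subspace indexed by $M$ and applying \eqref{kernel} to each $\epsilon$-component shows that $f_M$ lies in the ideal generated by $J_{<\kappa}$. So $f$ already lies in the previous step.
\end{proof}

\begin{theorem}\label{sum}
If $\lambda^+=\mu^+$ then $I_\lambda+I_\mu$ is radical.
\end{theorem}
\begin{proof}
Put $b=(b_t(\lambda))$, $b'=(b_t(\mu))$ and $b''=\min(b,b')$. Choose the order $\leq$ so that the partitions dominated by $\lambda^+$ come first. Let $f$ lie in the radical; we may assume $f\in x^\epsilon K[u]$ with $\epsilon$ of support $[r]$. Then $f$ vanishes on $X_\lambda=X_\mu$ and on $Y_b\cap Y_{b'}$. By Lemma \ref{Y sum}, $f=x^\epsilon(g-g')$ with $x^\epsilon g\in I(Y_b)$ and $x^\epsilon g'\in I(Y_{b'})$. Choose such an expression with $g,g'\in J_{\leq\kappa}$ and $\kappa\geq\lambda^+$ as small as possible.

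Suppose $\kappa>\lambda^+$. Since $f$ vanishes on $X_\lambda$, we have $\overline g=\overline{g'}$. If $\kappa_1+\cdots+\kappa_t>b''_t$ for some $t$, then one of $\overline g,\overline{g'}$ is zero. Hence both are, and $g,g'\in J_{<\kappa}$, a contradiction. Otherwise let $\nu,\nu',\nu''$ be attached to $b,b',b''$ by \eqref{nu}. The unmarked part of $\nu''$ is the row-wise minimum of those of $\nu$ and $\nu'$. So Lemma \ref{orders}(b), applied to both $g$ and $g'$, gives $g\in G_{\nu'',r}$. By Corollary \ref{layer} there is $g''\in J_{\leq\kappa}$ with $\overline{g''}=\overline g$ and $x^\epsilon g''\in I_{\nu''}\subseteq I(Y_b)\cap I(Y_{b'})$. Subtracting $g''$ from $g$ and $g'$ again contradicts minimality.

So $\kappa=\lambda^+$, and $g,g'$ vanish on $X_\lambda$. Theorem \ref{generation} gives $x^\epsilon g\in I_\lambda$ and $x^\epsilon g'\in I_\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{weyl}} Suppose an irreducible submodule $E\subseteq\CC[x]$ contains the product $\pi$ of the positive roots of a reflection subgroup. Any homomorphism $E\to\CC[x]$ sends $\pi$ to an anti-invariant of that subgroup, hence to a multiple of $\pi$. So $E$ and its isotypic component generate the same ideal.

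For $\ell=2$, the $f_T$ of shape $\lambda$ span the irreducible representation $S^\lambda$ of type $B_n$. Each $f_T$ is such a product $\pi$, marked and unmarked columns giving factors of types $B$ and $D$. Theorem \ref{generation} therefore settles type $B_n$, and likewise $S_n$, with $\ell=1$ and $\lambda^1=\emptyset$.

Let $W$ be of type $D_n$, and $\ell=2$. For $\alpha\neq\beta$, the common restriction of $S^{(\alpha,\beta)}$ and $S^{(\beta,\alpha)}$ is irreducible. Its isotypic component generates $I_{(\alpha,\beta)}+I_{(\beta,\alpha)}$, which is radical by Theorem \ref{sum}.

The remaining irreducibles are the two summands $E_\pm$ of $S^\lambda$, for $\lambda=(\alpha,\alpha)$. They are spanned by the $f_T\pm f_{T^*}$, where $T^*$ is $T$ with its two components exchanged. Consider a product of Vandermonde determinants in disjoint sets of the $x_i$, whose sizes are twice the column heights of $\alpha$. Expanding along the even exponents shows that it lies in $S^\lambda$. As a product of positive roots of a reflection subgroup, it generates an irreducible $W$-module \cite{Mac}, so it lies in one of $E_\pm$. Changing the sign of a variable gives such a product in the other. It is therefore enough to show that the ideals $I_\pm$ generated by $E_\pm$ are radical, and by symmetry we treat $I_+$.

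We claim that $I_\nu\subseteq I_+$ whenever $\nu\unlhd\lambda$ and $\nu^+\neq\lambda^+$. The function $a_t(\nu)$ is concave, while $a_t(\lambda)$ changes slope only at the column heights of $\alpha$. So $a_e(\nu)<a_e(\lambda)$ for some such height $e$. Moving a box from row $e$ of $\lambda^1$ to row $e+1$ of $\lambda^0$ lowers $a_e$ by one and leaves the other $a_t$ and all $b_t$ unchanged. By Lemma \ref{inclusion} we may assume $\nu$ is the result of this move. A tableau $T$ of shape $\nu$ then has an unmarked column $C$ of height $e+1$ and a marked column $D$ of height $e-1$. For $i\in C$, let $T_i$ be the tableau of shape $\lambda$ obtained by moving $i$ to $D$. By \eqref{laplace}, $\Delta_T=\sum_i\sigma_iu_i\Delta_{T_i}$ for certain signs $\sigma_i$. Translating all the $u_j$ by $1$ gives $\sum_i\sigma_i\Delta_{T_i}=0$. The claim follows, since
$$\sum_i\sigma_ix_i(f_{T_i}+f_{T_i^*})=x_{M(T)}\sum_i\sigma_iu_i\Delta_{T_i}+x_{[n]\setminus M(T)}\sum_i\sigma_i\Delta_{T_i}=f_T.$$

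Now let $f\in\sqrt{I_+}$. As $I_++I_-=I_\lambda$ is radical, $f=f_++f_-$ with $f_\pm\in I_\pm$. Let $x$ be a point with non-zero coordinates such that $u$ has type $\lambda^+$, the value $s_t$ occurring $2\alpha_t$ times. By \eqref{transversal}, $f_{T^*}(x)=\eta f_T(x)$ for all $T$ of shape $\lambda$, where $\eta=x_1\cdots x_n/\prod s_t^{\alpha_t}=\pm1$. So $I_+$ or $I_-$ vanishes at $x$, and in either case $f_-(x)=0$. Consequently, when the $\epsilon$-components of $f_-$ are expanded in the bases of Theorem \ref{basis}, no term with $\kappa=\lambda^+$ occurs. By the claim $f_-\in I_+$, and so $f\in I_+$. \qed

\subsection{Gr\"obner bases}\label{groebner} The Garnir polynomials of all shapes $\nu\unlhd\lambda$ need not form a Gr\"obner basis of $I_\lambda$. Take $\ell=2$, $\lambda=((1,1,1),(1))$, and the lexicographic order with $x_4>x_3>x_2>x_1$. The element
$$x_1x_2(\Delta_{\{2,3,4\}}-\Delta_{\{1,3,4\}})=\pm x_1x_2(u_1-u_2)(u_3-u_4)(u_3+u_4-u_1-u_2)$$
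of $I_\lambda$ has leading monomial $x_1x_2^3x_4^4$. Suppose this is divisible by the leading monomial of $f_T$, with $T$ of shape $\nu\unlhd\lambda$. Then $3$ is the least entry of an unmarked column. Since $b_0(\lambda)=1$ and $a_1(\lambda)=2$, there is just one other column; it is marked and contains $1$ and $2$. It cannot contain $4$, as the exponent of $x_4$ would be $5$. Thus $\nu=((1,1),(1,1))$, and $a_2(\nu)=4>a_2(\lambda)$, a contradiction.

\section{The polynomial representation of the cyclotomic Cherednik algebra} \label{cherednik}

\subsection{Submodules of types $E$ and $Z$} We take $K=\CC$ and $\ell\geq2$ and follow the conventions of \cite[Section 4]{Gri}, reading the indices of the $d_i$ modulo $\ell$. For $\mu\in\ZZ_{\geq0}^n$ put $P_i(\mu)=\mu_i-i/(n+1)$, and let $w_\mu(i)$ be the position of $P_i(\mu)$ when these $n$ numbers are listed in increasing order. The algebra $H_c$ has a commutative subalgebra $\ttt$, generated by elements $\zeta_i$ and $z_i$, which acts triangularly on monomials. Its diagonal entries at $x^\mu$ are
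\begin{equation}\label{weights}
\zeta_i\mapsto\zeta^{-\mu_i},\qquad z_i\mapsto\mu_i+1-(d_0-d_{-\mu_i-1})-\ell(w_\mu(i)-1)c_0,
\end{equation}
where $\zeta$ is a primitive $\ell$th root of $1$ \cite{DuOp,Gri1}. We call this the \emph{weight} of $\mu$. For generic $c_0$ the corresponding eigenvector is the non-symmetric Jack polynomial $f_\mu$.

Let $c_0=j/k$. We use the following from \cite[Section 4]{Gri}.
\begin{enumerate}
\item[(E)] The zero set of $E_s$ consists of the points having $s$ disjoint sets of $k$ coordinates, with equal $\ell$th powers within each set. The submodule $E_1$ has as a basis the $f_\mu$ with $\mu$ \emph{admissible}, meaning that $P_i(\mu)>P_{i'}(\mu)+j\ell$ whenever $w_\mu(i)-w_\mu(i')=k-1$.
\item[(Z)] Suppose $d_0-d_{-p}+\ell mc_0=p$, with $0\leq m<n$ and $p>0$ not divisible by $\ell$. Then $Z_{p,m}$ is the flat limit, from generic $c_0$ within this hyperplane, of the span of the $f_\mu$ with $\mu^-_{m+1}\geq p$, where $\mu^-$ is the non-decreasing rearrangement of $\mu$. Its zero set consists of the points with at least $m+1$ zero coordinates. The span of those among these $f_\mu$ for which $\mu$ is admissible is $Z'_{p,m}$.
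\end{enumerate}

\subsection{Proof of Theorem \ref{conjectures}(a)} We first show that an admissible $\mu$ shares its weight with no other composition. If $\nu$ has the same weight, then \eqref{weights} gives
$$\mu_i-\nu_i=\ell c_0(w_\mu(i)-w_\nu(i))\in\ell\ZZ,$$
so $w_\mu(i)\equiv w_\nu(i)$ modulo $k$ for all $i$. If $\nu\neq\mu$ then $w_\nu\neq w_\mu$, so there are $i,i'$ with $w_\nu(i')=w_\nu(i)+1$ and $w_\mu(i')<w_\mu(i)$. Then $w_\mu(i)-w_\mu(i')=ek-1$ for some $e\geq1$, and
$$P_i(\mu)-P_{i'}(\mu)=P_i(\nu)-P_{i'}(\nu)+ej\ell<ej\ell.$$
But $ek-1\geq e(k-1)$, so admissibility makes the left side greater than $ej\ell$, a contradiction.

Thus for admissible $\mu$ the generalized weight space is the line $\CC f_\mu$. Characteristic polynomials are compatible with flat limits, so the weights of $Z_{p,m}$ are those of the compositions $\nu$ with $\nu^-_{m+1}\geq p$. Hence for admissible $\mu$ we have $f_\mu\in Z_{p,m}$ exactly when $\mu^-_{m+1}\geq p$. Finally, $Z_{p,m}\cap E_1$ is $\ttt$-stable, so it is spanned by the admissible $f_\mu$ it contains. \qed

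\subsection{Proof of Theorem \ref{conjectures}(b)} Consider the points
$$v=(0,\underbrace{1,\dots,1}_k,2,3,\dots),\qquad v'=(\underbrace{0,\dots,0}_k,1,2,3,\dots).$$
Among the $E_s$ and $Z_{p,m}$, only $E_1$ and the $Z_{p,0}$ vanish at $v$, and these also vanish at $v'$. For ideals, the property that vanishing at $v$ implies vanishing at $v'$ is preserved by sums and intersections. So it holds throughout the lattice generated by the $E_s$ and $Z_{p,m}$.

The stabilizer of $v$ is $G(\ell,1,1)\times S_k$. The polynomial representation of each factor, taken on its reflection representation, has a submodule with zero set the origin. For the first it is $(x_1)$, since $d_0-d_{-1}=1$, and for the second it exists because $c_0=j/k$. Let $J\subseteq\CC[x]$ be the ideal that these two generate. By \cite[Lemma 2.1]{Gri}, the intersection of the $G(\ell,1,n)$-translates of $J$ is an $H_c$-submodule. Its zero set consists of the points having a zero coordinate and $k$ \emph{other} coordinates with equal $\ell$th powers. This contains $v$ but not $v'$. \qed

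\subsection{Proof of Theorem \ref{conjectures}(c)} Let $s_{ii'}$ exchange $u_i$ and $u_{i'}$, and put
$$\nabla_i=2\frac{\partial}{\partial u_i}-\sum_{i'\neq i}\frac{1-s_{ii'}}{u_i-u_{i'}}.$$
Summing over the roots of $1$ in the definition of the Dunkl operator $y_i$ gives, for $c_0=1/2$, $g\in\CC[u]$ and $\epsilon\in\{0,\dots,\ell-1\}^n$,
$$x_iy_i(x^\epsilon g)=x^\epsilon\Big((\epsilon_i-d_0+d_{-\epsilon_i})g+\frac\ell2u_i\nabla_ig-\frac\ell2\sum_{i':\ \epsilon_{i'}<\epsilon_i}s_{ii'}g\Big).$$
Take $\epsilon=(0,1,2,2)$ and $g$ symmetric in $u_3,u_4$. For the parameters in (c), all the $y_i$ kill $x^\epsilon g$ provided that
\begin{equation}\label{singular}
\nabla_1g=0,\qquad u_2\nabla_2g=g+s_{12}g,\qquad u_3\nabla_3g=s_{13}g+s_{23}g.
\end{equation}
Let
$$g_1=u_1u_2(u_2-u_1-u_3-u_4),\qquad g_2=u_2u_3u_4-u_1(u_2u_3+u_2u_4+u_3u_4).$$
Direct calculation gives $\nabla_1g_1=\nabla_1g_2=0$ and
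\begin{align*}
\nabla_2g_1&=\nabla_2g_2=-2u_1(u_3+u_4),\\
\nabla_3g_1&=u_2(u_2-u_1-u_3-u_4)+u_1(u_3-u_1-u_2-u_4),\\
\nabla_3g_2&=-2u_1(u_2+u_4),
\end{align*}
so both polynomials satisfy \eqref{singular}. Hence for each non-zero $g\in\CC g_1+\CC g_2$, the ideal generated by the $G(\ell,1,4)$-orbit of $x^\epsilon g$ is an $H_c$-submodule. Its lowest degree piece meets $x^\epsilon\CC[u]$ in the line $\CC x^\epsilon g$, because the only non-trivial permutation fixing $\epsilon$ is $s_{34}$. Distinct lines in $\CC g_1+\CC g_2$ therefore give distinct submodules. \qed

\medskip
This example uses three residues modulo $\ell$, and we do not know what happens for the real groups.

\begin{question}
Is the submodule lattice of the polynomial representation in type $B_n$ finite for every $c$?
\end{question}

\end{document}
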